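\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ttau}{\tilde\tau}

\begin{document}

\title[Random Landau Hamiltonians in three dimensions]{Localization and Hall plateaus for
three-dimensional random Landau Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on $L^2(\R^3)$ with a constant magnetic field of strength $B$, a
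background potential that is periodic along the field (possibly zero), and alloy-type impurities
arranged in disjoint columns parallel to the field. We assume either that the couplings can be small,
or that the single-site potential is axially symmetric or separable. For every fixed disorder
strength, we prove Anderson and dynamical localization on any compact set of energies outside the
unperturbed spectrum, once $B$ is large. On these mobility gaps the Hall conductivity per layer is an
integer, as predicted by Halperin, and localization fails between any two plateaus. For the standard
continuum Anderson model, with a field in any direction, we show that the lowest $B^{1-o(1)}$ states
per unit volume are localized. A strong field therefore makes this model an insulator at every fixed
electron density.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

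An electron in $\R^3$ subject to a constant magnetic field of strength $B$ circles the field lines and
moves freely along them. For large $B$, its low-lying states form $B/2\pi$ one-dimensional channels per
unit area. Two long-standing predictions about disordered samples rest on this picture. The first is
that a strong field can turn a conductor into an Anderson insulator. It goes back to the magnetic
freeze-out of Yafet, Keyes and Adams \cite{YKA} and to the quasi-one-dimensional theory of Abrikosov and
Ryzhkin \cite{AR}. Transverse drift couples the channels and works against it; see the review
\cite{Mu}. The second is Halperin's three-dimensional quantum Hall effect \cite{Ha}: in a layered
sample, the Hall conductivity should have plateaus at integer multiples of $e^2/h$ per layer, separated
by delocalized states. Chalker and Dohmen \cite{CD} found this behavior in a network model with disorder.

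In two dimensions the corresponding statements are theorems. For large $B$, the spectrum created by the
disorder is localized except near the Landau levels \cite{CH96,Wa,GK03}. The Hall conductance is
quantized there, and localization fails in each Landau band \cite{BES,GKS}. In three dimensions, the
localization theorems known to us \cite{FLM,Ue,AENSS} require large disorder or energies in an extreme
tail of the spectrum. They allow a magnetic field, but the field is not the cause of localization.
Without a field some such restriction is to be expected, since weak disorder leaves absolutely
continuous spectrum on $\Z^3$ \cite{OAI}.

In this article we prove both predictions for a class of continuum alloy-type operators, with no
condition on the strength of the disorder.

\subsection{The three-dimensional model}

We write points of $\R^3$ as $(y,z)\in\R^2\times\R$, with the field along the $z$-axis, and measure
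energy from the lowest Landau level. The transverse Hamiltonian is
\[
H_\perp:=(-i\nabla_y-A)^2-B,\qquad A(y)=\tfrac B2(-y_2,y_1).
\]
Its eigenvalues are $0,2B,4B,\dots$, and $\Pi$ denotes the projection onto its kernel. Given a bounded,
real, $1$-periodic function $W(z)$, we set
\[
h_0:=-\partial_z^2+W,\qquad \Sigma_0:=\sigma(h_0),\qquad H_0:=H_\perp+h_0 .
\]
In any bounded energy range, $\sigma(H_0)$ coincides with $\Sigma_0$ for large $B$. A \emph{gap} is a
component of $\R\setminus\Sigma_0$, including the unbounded one. If $W=0$, the only gap is
$(-\infty,0)$.

Let $\chi_j$ be the indicator function of the unit cube centered at $j\in\Z^3$. The random operator is
\begin{equation}\label{H.def}
H:=H_0+\sum_{j\in\Z^3}\omega_ju_j,\qquad u_j:=u(\cdot-j).
\end{equation}
Here $0\le u\le\chi_0$, and $u$ is bounded below by a positive constant on some ball. The $\omega_j$ are
independent, with a common bounded density $g$ supported in some interval $[-M,M]$.

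For the first two theorems we assume that the columns of impurities are separated by corridors: for
some $d_0>0$,
\begin{equation}\label{corridor}
u(y,z)=0\quad\text{if }|y|_\infty>\tfrac12-d_0 .
\end{equation}
We also assume at least one of the following.
\begin{itemize}
\item[(A1)] $0\in\supp g$.
\item[(A2)] $u$ is Lipschitz, and is either radial in $y$ or a product $u_\perp(y)u_\parallel(z)$.
\end{itemize}
Condition (A1) covers uniform couplings on $[-\lambda,\lambda]$ or $[-\lambda,0]$, for any $\lambda>0$
and any shape of $u$. Condition (A2) covers every density $g$. In particular, it covers arbitrarily weak
random perturbations of a crystal of spherical potential wells.

\subsection{Main results}

We say that $H$ is \emph{localized} on a compact interval $I$ if, almost surely, its spectrum in $I$ is
pure point with exponentially decaying eigenfunctions, and
\begin{equation}\label{DL}
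\bbE\Big(\sup_{|f|\le1}\norm{\chi_x f(H)\one_I(H)\chi_0}_2^2\Big)\le Ce^{-|x|^{1/2}},\qquad x\in\Z^3 .
\end{equation}
The supremum is over Borel functions, and $\norm{\cdot}_2$ is the Hilbert--Schmidt norm. The choice
$f(\lambda)=e^{-it\lambda}$ gives strong dynamical localization.

In this language, the planar results of \cite{CH96,Wa,GK03} give localization, for large $B$, at any
fixed distance from the unperturbed spectrum. In Section~\ref{loc.sec} we prove the three-dimensional
counterpart.

\begin{theorem}[Localization]\label{loc.thm}
Assume \eqref{corridor} and either {\rm(A1)} or {\rm(A2)}. For every compact interval $I$ contained in a
gap, there is a $B_0$ such that $H$ is localized on $I$ for all $B\ge B_0$.
\end{theorem}

For $W=0$, this says that the whole impurity band below the lowest Landau level is localized, apart
from a window whose width tends to zero as $B\to\infty$. The theorem is not a statement about spectral
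tails. The interval $I$ can lie entirely in the spectrum (Remark~\ref{filled.rem}), and the number of
localized states per unit volume can be of order $B$ (Remark~\ref{linear.rem}).

Let $P=\one_{(-\infty,E]}(H)$, and let $X_1,X_2$ denote multiplication by $y_1,y_2$. In units of $e^2/h$
per layer, the Hall conductivity is given by the Kubo formula \cite{BES},
\begin{equation}\label{kubo}
\sigma_H(E):=2\pi i\,\bbE\Tr\big(\chi_0P\big[[X_1,P],[X_2,P]\big]\chi_0\big).
\end{equation}
Let $\nu(E)$ be the integrated density of states of $h_0$. In a gap it equals the number of Bloch bands
below $E$, so it takes distinct integer values on distinct gaps. Section~\ref{hall.sec} contains the
proof of the following result.

\begin{theorem}[Quantum Hall effect]\label{hall.thm}
Assume \eqref{corridor} and either {\rm(A1)} or {\rm(A2)}.
\begin{enumerate}
\item If $I$ is a compact interval in a gap and $B$ is large, then $\sigma_H(E)=\nu(E)$ for all $E\in I$.
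\item If $E_1<E_2$ lie in different gaps and $B$ is large, then \eqref{DL} fails on $[E_1,E_2]$.
\end{enumerate}
\end{theorem}

No spectral gap of $H$ is assumed. Together, the two theorems show that a transition from dynamical
localization to delocalization occurs between consecutive plateaus. We do not determine the spectral
type inside $\Sigma_0$.

Without corridors the channels mix throughout the sample, and we do not obtain an energy window
independent of $B$. However, a sample has a fixed electron density, and its Fermi energy moves with the
field. In these terms, localization by the field needs no special geometry. Let
$N(E):=\bbE\Tr\chi_0\one_{(-\infty,E]}(H)\chi_0$. The next theorem is proved in Section~\ref{cover.sec}.

\begin{theorem}[Magnetic freeze-out]\label{cover.thm}
Let $W=0$ and $u=\chi_0$, and let the lattice of unit cubes be rotated arbitrarily with respect to the
field. Set $E_*:=\min\supp g$, and assume that $\bbP(\omega_0\le E_*+t)\ge t^\alpha$ for some $\alpha>0$
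and all small $t>0$. Then $H\ge E_*$, and for large $B$ there is an $E_B$ such that $H$ is localized on
$[E_*,E_B]$ and
\[
N(E_B)\ge B\exp(-C\log\log B\,\log\log\log B).
\]
In particular, at any fixed electron density the Fermi energy lies in the localized region for all
large $B$.
\end{theorem}

Distinct columns interact only through terms of size $e^{-cB}$, and it is a familiar principle that
weakly coupled disordered chains localize; see, e.g., \cite{ZLES}. The difficulty is that a single column
carries of order $B$ channels. The main step, in Section~\ref{column.sec}, is to show that a column
nevertheless becomes opaque at a length polynomial in $B$.

\section{Finite-volume operators}\label{fv.sec}

Fix a compact interval $I$ in a gap, and enlarge it slightly so that the interval of interest lies in
its interior. Put $\delta:=\min\{1,\dist(I,\Sigma_0)\}$, and take $B$ so large that
$\dist(I,\sigma(H_0))\ge\delta$. Unless stated otherwise, $\zeta=E+i\eta$ with $E\in I$ and
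$|\eta|\le1$. For $S\subset\Z^3$ we define the following operators on $L^2(\R^3)$:
\[
V_S:=\sum_{j\in S}\omega_ju_j,\quad H_S:=H_0+V_S,\quad G_S:=(H_S-\zeta)^{-1},\quad
R_0:=(H_0-\zeta)^{-1}.
\]
Outside Section~\ref{hall.sec}, the constants $C,c>0$ do not depend on $B$, $\zeta$ or $S$. For
$k\in\Z$, let $\tau_k$ be the indicator of the slab $|z-k|\le\frac12$, and let
$\ttau_k:=\tau_{k-1}+\tau_k+\tau_{k+1}$. Decay along the field is measured by the submultiplicative norm
\[
\norm{T}_{(\gamma)}:=\sup_{|t|\le\gamma}\norm{e^{tz}Te^{-tz}}.
\]

\begin{lemma}\label{free.lem}
There is a $\kappa\in(0,1)$, independent of $B$, such that
\begin{equation}\label{CT}
\norm{(H_0+V-\zeta)^{-1}}_{(\kappa)}\le 4/\delta\quad\text{for every potential with }|V|\le\delta/4,
\end{equation}
and
\begin{equation}\label{HS}
\norm{e^{tz}R_0e^{-tz}\chi_j}_2\le CB^{1/2}\quad\text{for }|t|\le\kappa .
\end{equation}
If $Y,Y'\subset\R^2$ are at distance at least $d_0$, then
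\begin{equation}\label{transv}
\norm{\one_{y\in Y}R_0\one_{y\in Y'}}\le Ce^{-cB}.
\end{equation}
\end{lemma}

\begin{proof}
Since $H_\perp\ge0$, we have
$\norm{\partial_z\psi}^2\le\operatorname{Re}\langle\psi,(H_0-\zeta)\psi\rangle+C\norm\psi^2$. Thus
$\partial_zR_0$ and $R_0\partial_z$ are uniformly bounded. For $|t|\le\kappa$ with $\kappa$ small, the
Combes--Thomas argument gives
\[
e^{tz}R_0e^{-tz}=\big(1+R_0(2t\partial_z-t^2)\big)^{-1}R_0,
\]
where the first factor has norm at most $2$. Hence $\norm{R_0}_{(\kappa)}\le2/\delta$, and \eqref{CT}
follows from a Neumann series. Each Landau projection has diagonal $B/2\pi$, so
\[
\norm{R_0\chi_j}_2^2=\frac B{2\pi}\sum_{l\ge0}\norm{(h_0+2lB-\zeta)^{-1}\tau_0}_2^2
\le CB\sum_{l\ge0}(1+lB)^{-3/2}.
\]
This proves \eqref{HS}.

By Mehler's formula, the kernel of $e^{-tH_\perp}$ has modulus
\[
\frac{Be^{Bt}}{4\pi\sinh Bt}\exp\big(-\tfrac B4\coth(Bt)|y-y'|^2\big).
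\]
Schur's test gives $\norm{\one_Ye^{-tH_\perp}\one_{Y'}}\le2e^{-Bd_0^2/4}$. Letting $t\to\infty$, we get
the same bound for $\Pi$. Taking a geometric mean with $\norm{e^{-tH_\perp}-\Pi}=e^{-2Bt}$ yields
$\norm{\one_Y(e^{-tH_\perp}-\Pi)\one_{Y'}}\le2e^{-Bd_0^2/8}e^{-Bt}$. Now \eqref{transv} follows from
\[
R_0=\Pi\otimes(h_0-\zeta)^{-1}+\int_0^\infty(e^{-tH_\perp}-\Pi)\otimes e^{-t(h_0-\zeta)}\,dt .\qedhere
\]
\end{proof}

Write $v_j:=u_j^{1/2}$. We use the spectral averaging theorem of Combes and Hislop \cite{CH94}. For any
$S\ni j$, any Borel set $\Delta$, any vector $\varphi$, and any values of the other couplings, it states
that
\begin{equation}\label{SA}
\int_{-M}^M\langle\varphi,v_j\one_\Delta(H_S)v_j\varphi\rangle\,d\omega_j\le C|\Delta|\,\norm\varphi^2 .
\end{equation}

\begin{lemma}[Wegner estimates]\label{wegner.lem}
Let $S$ be finite, $E\in I$, $0<\epsilon\le\delta/2$, and $Q:=\one_{[E-\epsilon,E+\epsilon]}(H_S)$. Then
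$\Tr Q\le CB|S|$ and
\begin{equation}\label{W}
\bbP\big(\dist(E,\sigma(H_S))\le\epsilon\big)\le\bbE\Tr Q\le CB|S|^2\epsilon .
\end{equation}
If $S\subset\{(0,0)\}\times\Z$, then for every $k$,
\begin{equation}\label{Wloc}
\bbE\norm{\ttau_kQ}^2\le CB\epsilon .
\end{equation}
These bounds hold for any independent $\omega_j\in[-M,M]$ with uniformly bounded densities.
\end{lemma}

\begin{proof}
Take $\zeta=E$. Then
\begin{equation}\label{Q.eq}
Q=R_0Q(H_S-E)Q-R_0V_SQ .
\end{equation}
Since $\epsilon\norm{R_0}\le\frac12$, iteration gives $\norm Q_2\le2\norm{R_0V_SQ}_2$. With \eqref{HS},
this proves the first claim. By \eqref{SA}, $\bbE\norm{Tv_jQ}_2^2\le C\epsilon\norm T_2^2$ for every
deterministic operator $T$. Minkowski's inequality then gives, for bounded deterministic $T'$,
\[
\big(\bbE\norm{T'R_0V_SQ}_2^2\big)^{1/2}\le C\epsilon^{1/2}\sum_{j\in S}\norm{T'R_0\chi_j}_2 .
\]
The choice $T'=1$ proves \eqref{W}. For $T'=\ttau_k$, the summand is at most
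$CB^{1/2}e^{-\kappa|k-j_3|}$, which is summable along a column. The first term on the right of
\eqref{Q.eq} has norm at most $\epsilon/\delta$, so \eqref{Wloc} follows.
\end{proof}

The same proofs apply to the operators $h_0+\sum_k\omega_kw(z-k)$ on $L^2(\R)$, where $0\le w\le\tau_0$.
They give \eqref{CT} and \eqref{W}, without the factor $B$ and uniformly in $w$.

\begin{remark}\label{filled.rem}
Suppose that $\supp g=[-M,M]$. Then $\sigma(H)$ almost surely contains $\sigma(H_0+tu)$ for $|t|\le M$.
By the Birman--Schwinger principle, it contains $E$ whenever $M\norm{v_0R_0(E)v_0}\ge1$. If $u\ge c$ on
a cylinder $D\times Z$, then
\[
\norm{v_0R_0(E)v_0}\ge c\norm{\one_D\Pi\one_D}\,\norm{\one_Z(h_0-E)^{-1}\one_Z}-O(B^{-1}).
\]
The right side is bounded below on $I$, uniformly for large $B$. So $I\subset\sigma(H)$ as soon as $M$
exceeds a constant independent of $B$.
\end{remark}

\section{Resolvent estimates for single-column operators}\label{column.sec}

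We identify an interval $J\subset\Z$, possibly empty, with the set $\{(0,0)\}\times J$, and write $H_J$
and $G_J$ accordingly. The goal of this section is the following estimate.

\begin{proposition}\label{column.prop}
Assume {\rm(A1)} or {\rm(A2)}. There is a $K$ such that for every large $B$ there is an integer
$n\in[10,B^K]$ with the following property. For all $\zeta$ and all intervals $J\subset[-n,n]$,
\[
\bbP\Big(\max_\pm\norm{\ttau_0G_J\tau_{\pm n}}\le e^{-(\log B)^2}\Big)\ge\tfrac12 .
\]
\end{proposition}

A \emph{step at $k$} is a smooth function $\theta(z)$ of fixed profile that passes between $0$ and $1$
inside the slab $|z-k|<\frac12$. If $(H_J-\zeta)\psi=0$ on the support of $\ttau_k$, then
\begin{equation}\label{cacc}
\norm{[H_0,\theta]\psi}=\norm{2\theta'\partial_z\psi+\theta''\psi}\le C\norm{\ttau_k\psi}.
\end{equation}
To see this, pair the equation with $\phi(z)^2\psi$ for a suitable cutoff $\phi$, and discard the
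nonnegative term $\langle\phi\psi,H_\perp\phi\psi\rangle$.

\subsection{Couplings that can be small}

Under (A1), long runs of small couplings act as barriers, as in Simon and Spencer \cite{SS}. Barriers of
length $C\log B$ are separated by a large power of $B$, so \eqref{W} is too weak to control the
resonances between them. We use \eqref{Wloc} instead, because it does not depend on the length of the
column.

\begin{proof}[Proof of Proposition~\ref{column.prop} under {\rm(A1)}]
Set $m:=\lceil3\kappa^{-1}\log B\rceil$ and $q:=\lceil2\log B\rceil$. Call $b\in\Z$ a \emph{barrier} if
$|\omega_k|\le\delta/4$ for all $k\in J$ with $|k-b|\le m$. By (A1), this event has probability at least
$B^{-K_1}$ for some fixed $K_1$. Take $n:=\lceil B^{K_1+1}\rceil$.

The multiples of $3m$ in $[-n+3m,-3m]$ are barriers independently of each other, and the expected number
of barriers among them is at least $B/4m$. With probability $1-o(1)$ there are therefore at least $q+1$
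of them. Let $b_0<\dots<b_q$ be the first ones. We now condition on the indicators of all the events
$\{|\omega_k|\le\delta/4\}$. This fixes the $b_i$. The couplings remain independent with uniformly
bounded densities, so Lemma~\ref{wegner.lem} still applies.

Let $\epsilon_0:=(Bn)^{-2}$, and let $\Omega$ be the event $\dist(E,\sigma(H_J))>\epsilon_0$. By
\eqref{W}, it has probability $1-O(B^{-1})$. Define
\[
Y_k:=\norm{\ttau_k|H_J-E|^{-1}\ttau_k},\qquad\text{so that}\qquad
\norm{\ttau_lG_J\ttau_k}\le Y_k+Y_l .
\]
On $\Omega$ we have
\[
|H_J-E|^{-1}\le\frac2\delta+\sum_\epsilon\frac2\epsilon\,\one_{[E-\epsilon,E+\epsilon]}(H_J),
\]
where $\epsilon$ runs over the $O(\log B)$ numbers $2^{-i}\delta\ge\epsilon_0$ with $i\ge1$. Hence
\eqref{Wloc} gives
\begin{equation}\label{EY}
\bbE(Y_k\one_\Omega)\le CB\log B .
\end{equation}

Let $\psi=G_J\tau_{-n}f$ with $\norm f=1$, and put $\beta_k:=\norm{\ttau_k\psi}$. If $\theta$ is an
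increasing step at $k\ge-n+2$, then $\theta\psi=G_J[H_0,\theta]\psi$. By \eqref{cacc},
\begin{equation}\label{forward}
\beta_l\le C\norm{\ttau_lG_J\ttau_k}\,\beta_k\qquad\text{for }l\ge k+2 .
\end{equation}
Next let $b=b_i$, and let $\theta$ step up at $b-m$ and down at $b+m$. Then
$\theta\psi=(H_0+V-\zeta)^{-1}[H_0,\theta]\psi$, where $V=V_{J\cap[b-m,b+m]}$ satisfies
$|V|\le\delta/4$. By \eqref{CT} and \eqref{cacc},
\[
\beta_b\le Ce^{-\kappa m}(\beta_{b-m}+\beta_{b+m}).
\]
Combining this with \eqref{forward}, we find for $1\le i\le q$ that
\[
\beta_{b_i}\le CB^{-3}Z_i\,\beta_{b_{i-1}},\qquad Z_i:=Y_{b_{i-1}}+Y_{b_i-m}+Y_{b_i+m}.
\]

By \eqref{EY} and Markov's inequality, with probability $1-o(1)$ the event $\Omega$ occurs and
$q^{-1}\sum Z_i\le B^{3/2}$. The inequality of arithmetic and geometric means then gives
$\prod Z_i\le B^{3q/2}$; no independence of the $Z_i$ is needed. Thus
$\beta_{b_q}\le B^{-q}\beta_{b_0}\le B^{-q}\epsilon_0^{-1}$. One more application of \eqref{forward} gives
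\[
\beta_0\le C\epsilon_0^{-2}B^{-q}\le e^{-(\log B)^2}.
\]
The event just used does not depend on $f$, and the argument for $\tau_n$ is symmetric.
\end{proof}

\subsection{The effective Hamiltonian of a column}

Under (A2) there may be no barriers. We use the Grushin reduction to the lowest Landau level, as in
\cite{HS89,Wa}, and then diagonalize the quantized single-site potential. In two dimensions, Borthwick,
Eswarathasan and Hislop \cite{BEH} compare the effective Hamiltonian with such single-site operators,
which have $O(B)$ relevant eigenvalues. Here each of these eigenvalues is replaced by a one-dimensional
random Schr\"odinger operator. Throughout this subsection, $n:=\lceil(\log B)^3\rceil$.

Let $\mathcal W$ be the set of functions $w$ on $\R$ with $0\le w\le\tau_0$, Lipschitz constant at most
that of $u$, and $\sup w\ge\delta/4M$. This set is compact in the uniform norm.

\begin{lemma}\label{1d.lem}
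There is a $\gamma\in(0,\kappa]$ with the following property. For large $B$, all $\zeta$, all
$w\in\mathcal W$ and all intervals $J\subset[-n,n]$, the resolvent
\[
r:=\Big(h_0+\sum_{k\in J}\omega_kw(\cdot-k)-\zeta\Big)^{-1}
\]
satisfies $\bbP(\norm r_{(\gamma)}>B^{3/2})\le B^{-9/8}$.
\end{lemma}

\begin{proof}
Let $T(t)$ be the transfer matrix of $h_0+tw-\zeta$ across $[-\frac12,\frac12]$. We use Furstenberg's
theorem in the following form \cite[Part A, Chapters II and III]{BL}. Suppose that $T_1,T_2,\dots$ are
bounded i.i.d.\ matrices in $SL(2,\R)$, and that their support generates a closed group which is
noncompact and has no finite invariant set of lines. Then $q^{-1}\bbE\log|T_q\cdots T_1e|$ converges to
a positive number, uniformly over unit vectors $e\in\R^2$.

The hypotheses hold for $T_k=T(\omega_k)$ when $\zeta=E$ is real. Indeed, since $w\ge0$ and $w\ne0$, the
Pr\"ufer angle of $T(t)e$ is strictly monotone in $t$. As $\supp g$ is uncountable, every line has an
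infinite orbit. If the group were compact, the matrices $T(t)$ with $t\in\supp g$ would preserve a common
positive definite form. By analyticity in $t$, so would $T(0)$. This is impossible, because
$E\notin\Sigma_0$ implies $|\operatorname{tr}T(0)|>2$.

For each $(w,E)\in\mathcal W\times I$ there is thus a $q$ with $\bbE\log|T_q\cdots T_1e|\ge2$ for all
real unit vectors $e$. Taking real and imaginary parts, we get the lower bound $2-\log\sqrt2$ for complex
unit vectors. By continuity, the lower bound $1$ holds for all nearby $w$ and complex $\zeta$. By
compactness, finitely many values of $q$ suffice for all $w\in\mathcal W$, $E\in I$ and
$|\eta|\le\eta_1$, for some $\eta_1>0$. The logarithms are bounded, so
$\bbE|T_q\cdots T_1e|^{-s}\le1-s/2$ for a small fixed $s\in(0,1)$. Iterating, we obtain
\begin{equation}\label{negmom}
\bbE|T_k\cdots T_1e|^{-s}\le Ce^{-c_1k}\qquad(k\ge1,\ |e|=1).
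\end{equation}
For $|\eta|>\eta_1$, the proof of \eqref{CT} gives $\norm r_{(\gamma)}\le2/\eta_1$ if $\gamma$ is small.
So we may assume that $|\eta|\le\eta_1$.

Let $\varphi$ be the solution of the homogeneous equation that is square integrable at $-\infty$,
normalized deterministically to the left of $J$. Let $\Phi_k$ be its Cauchy data at $k-\frac12$. It
depends only on the $\omega_i$ with $i<k$. The function $r\tau_lf$ is a multiple of $\varphi$ on
$z<l-\frac12$. On a unit interval, the $L^2$ norm of a solution is comparable to the size of its Cauchy
data at either endpoint. Comparing the intervals centered at $k$ and $l-1$, we get
\[
\norm{\tau_kr\tau_l}\le C\norm r\,|\Phi_k|/|\Phi_l|\qquad(k<l).
\]
The kernel of $r$ is symmetric, so $\norm{\tau_lr\tau_k}$ obeys the same bound.

By \eqref{negmom}, Markov's inequality and the one-dimensional version of \eqref{W}, outside an event of
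probability $Cn^2B^{-5/4}$ we have
\[
\norm r\le B^{5/4}\quad\text{and}\quad(|\Phi_k|/|\Phi_l|)^s\le B^2e^{-c_1(l-k)}
\quad\text{for all }k<l\text{ in }J .
\]
Since $\min\{1,t\}\le t^{s/16}$, it follows that
$\norm{\tau_kr\tau_l}\le CB^{11/8}e^{-c_1|k-l|/16}$ for $k,l\in J$. Take $\gamma\le c_1/16$. Let $V$ be
the random part of the potential, and let $r_0=(h_0-\zeta)^{-1}$. Then
$\norm{VrV}_{(\gamma)}\le Cn^2B^{11/8}$, and the identity $r=r_0-r_0Vr_0+r_0VrVr_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{column.prop} under {\rm(A2)}]
The operators $\Pi u(\cdot,z)\Pi$ on $\operatorname{ran}\Pi$ have an orthonormal eigenbasis $(\phi_m)$
that does not depend on $z$. In the radial case it is the angular momentum basis. In the product case it
is an eigenbasis of the compact operator $\Pi u_\perp\Pi$. With
$w_m(z):=\langle\phi_m,u(\cdot,z)\phi_m\rangle$, we have
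\[
\Pi H_J\Pi=\bigoplus_m\Big(h_0+\sum_{k\in J}\omega_kw_m(\cdot-k)\Big).
\]
Now $\sum_m\int w_m=\frac B{2\pi}\int u\le B$, while $\int w\ge c$ for $w\in\mathcal W$. Hence at most
$CB$ of the $w_m$ belong to $\mathcal W$. We apply Lemma~\ref{1d.lem} to these channels. All the others
satisfy $Mw_m\le\delta/4$ and are covered by \eqref{CT}. With probability $1-O(B^{-1/8})$, therefore,
\begin{equation}\label{eff.bound}
\norm{(\Pi(H_J-\zeta)\Pi)^{-1}}_{(\gamma)}\le B^{3/2}.
\end{equation}

Let $\Pi^\perp:=1-\Pi$, and let $G^\perp$ be the inverse of $\Pi^\perp(H_J-\zeta)\Pi^\perp$ on
$\operatorname{ran}\Pi^\perp$, extended by zero. After conjugation by $e^{tz}$ with $|t|\le1$, the operator
being inverted has real part at least $2B-C$. So $\norm{G^\perp}_{(\gamma)}\le B^{-1}$. The kernel of
$\Pi$ has modulus $\frac B{2\pi}e^{-B|y-y'|^2/4}$ and $u$ is Lipschitz, so Schur's test gives
$\norm{[V_J,\Pi]}\le CB^{-1/2}$. Both $V_J$ and $\Pi$ commute with $e^{tz}$. Consequently, the second term
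of the effective Hamiltonian
\[
F:=\Pi(H_J-\zeta)\Pi-\Pi V_JG^\perp V_J\Pi
\]
has weighted norm at most $CB^{-2}$. By \eqref{eff.bound} and a Neumann series, $F$ is invertible and
$\norm{F^{-1}}_{(\gamma)}\le2B^{3/2}$. The Schur complement formula
\[
G_J=G^\perp+(\Pi-G^\perp V_J\Pi)F^{-1}(\Pi-\Pi V_JG^\perp)
\]
gives $\norm{G_J}_{(\gamma)}\le CB^{3/2}$. Hence
$\norm{\ttau_0G_J\tau_{\pm n}}\le CB^{3/2}e^{-\gamma n}\le e^{-(\log B)^2}$.
\end{proof}

\section{From columns to the full model: proof of localization}\label{loc.sec}

A \emph{rectangle} is a product of three intervals in $\Z$, which may be empty or infinite. Using the
maximum norm on $\Z^3$, set
\[
\Lambda_L(x):=\{j:|j-x|\le L\},\qquad\Gamma_{x,L}:=\sum_{|j-x|\ge L}\chi_j .
\]
Given a rectangle $S$ and $\zeta$, call the site $x$ \emph{$L$-good} if $G_{S\cap\Lambda_L(x)}$ exists and
\[
\norm{\Gamma_{x,L}G_{S\cap\Lambda_L(x)}\chi_x}\le(BL)^{-60}.
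\]
Otherwise call it \emph{$L$-bad}. Let $\mathcal P(L,\zeta)$ be the statement that
$\bbP(x\text{ is $L$-bad})\le L^{-20}$ for all rectangles $S$ and all $x$. By magnetic translation
invariance, it suffices to check this for $x=0$ and $S\subset\Lambda_L(0)$. General rectangles and
complex energies will be needed in Section~\ref{hall.sec}.

\subsection{Decoupling the columns}

\begin{proposition}\label{init.prop}
Under the hypotheses of Theorem~\ref{loc.thm}, and for large $B$, the statement $\mathcal P(L_0,\zeta)$
holds for all $\zeta$ with $L_0:=\lceil B^{K+1}\rceil$.
\end{proposition}

\begin{proof}
Write $L=L_0$. Let $S\subset\Lambda_L(0)$ be a rectangle, and let $J$ be its central column. By
\eqref{W}, outside an event of probability $CL^{-24}$, both $\norm{G_S}$ and $\norm{G_J}$ are at most
$D:=(BL)^{30}$.

Let $Y:=\{|y|_\infty\ge\frac12+d_0\}$. The identity $G_J=R_0-R_0V_JG_J$ and \eqref{transv} give
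$\norm{\one_YG_J\chi_0}\le CDe^{-cB}$. By \eqref{corridor}, $V_S-V_J$ is supported in $Y\times\R$. Hence
\[
\norm{(G_S-G_J)\chi_0}=\norm{G_S(V_S-V_J)G_J\chi_0}\le CD^2e^{-cB}.
\]
Since $\Gamma_{0,L}\le\one_Y+\one_{|z|\ge L-1/2}$, it remains to estimate $\psi=G_J\chi_0f$, with
$\norm f=1$, in the region $|z|\ge L-\frac12$.

There are at least $B/4$ multiples $t$ of $3n$ in $[3n,L-3n]$, and the intervals
$J_t:=J\cap[t-n,t+n]$ are disjoint. By Proposition~\ref{column.prop} and independence, with probability
at least $1-2^{-B/4}$ one of them satisfies
$\max_\pm\norm{\ttau_tG_{J_t}\tau_{t\pm n}}\le e^{-(\log B)^2}$. Let $\theta$ step up at $t-n$ and down at
$t+n$. Then $\theta\psi=G_{J_t}[H_0,\theta]\psi$, so $\norm{\ttau_t\psi}\le CDe^{-(\log B)^2}$ by
\eqref{cacc}. Now let $\theta$ be an increasing step at $t$. From $\theta\psi=G_J[H_0,\theta]\psi$ we get
\[
\norm{\one_{z\ge t+1/2}\psi}\le CD^2e^{-(\log B)^2}.
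\]
Negative $z$ is treated in the same way. The claim follows because $D$ and $L$ are bounded by fixed
powers of $B$.
\end{proof}

\subsection{Passage to large scales}

The next lemma is a fixed-energy multiscale step of the kind used in \cite{DK}. We include the proof
because the threshold must be independent of $B$. It uses none of \eqref{corridor}, (A1) and (A2).

\begin{lemma}\label{msa.lem}
There is an $L_*$, independent of $B$ and $\zeta$, such that for $\ell\ge L_*$ the statement
$\mathcal P(\ell,\zeta)$ implies $\mathcal P(L,\zeta)$ with $L=\lfloor\ell^{3/2}\rfloor$.
\end{lemma}

\begin{proof}
Let $S\subset\Lambda_L(0)$ be a rectangle, and put $f(x):=\norm{\Gamma_{0,L}G_S\chi_x}$. Suppose that
$\Lambda_r(x)\subset\Lambda_{L-1}(0)$, and write $G':=G_{S\cap\Lambda_r(x)}$. Let $\theta$ be a smooth
cutoff that drops from $1$ to $0$ in the middle of the layer of cubes $|j-x|=r$. Then
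$G_S\chi_x=\theta G'\chi_x-G_S[H_0,\theta]G'\chi_x$. The commutator is estimated as in \eqref{cacc}, except
that the magnetic gradient now costs a factor $B^{1/2}$. This gives
\begin{equation}\label{SLI}
f(x)\le CB^{1/2}r^2\,\norm{\Gamma_{x,r}G'\chi_x}\max_{|j-x|=r}f(j).
\end{equation}

Consider the following two conditions:
\begin{itemize}
\item any two $\ell$-bad sites of $\Lambda_L(0)$ are within distance $2\ell$;
\item $G_S$ and all $G_{S\cap\Lambda_{3\ell}(x)}$, $x\in\Lambda_L(0)$, have norm at most $(BL)^{30}$.
\end{itemize}
By independence and \eqref{W}, they hold outside an event of probability
$CL^6\ell^{-40}+CL^{-21}\le L^{-20}$.

Assume these conditions, and let $|x|\le L-5\ell$. If $x$ is $\ell$-good, apply \eqref{SLI} with
$r=\ell$. If it is $\ell$-bad, apply \eqref{SLI} with $r=3\ell$. All the resulting sites $j$ are
$\ell$-good, and we apply \eqref{SLI} to them with $r=\ell$. In both cases,
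\[
f(x)\le CB\ell^4(BL)^{30}(B\ell)^{-60}\max_{|j-x|\le4\ell}f(j)\le(B\ell)^{-1}\max_{|j-x|\le4\ell}f(j).
\]
Starting at $0$, we can iterate this at least $L/4\ell-2\ge135$ times. Therefore
$f(0)\le(B\ell)^{-135}(BL)^{30}\le(BL)^{-60}$.
\end{proof}

It follows that $\mathcal P(L_k,\zeta)$ holds for all $k\ge0$, where $L_{k+1}:=\lfloor L_k^{3/2}\rfloor$.

\begin{proof}[Proof of Theorem~\ref{loc.thm}]
Fix a large $B$. We apply the bootstrap multiscale analysis of Germinet and Klein \cite{GK01}. We use the
formulation in \cite[\S\S4--6]{Kl}, which allows magnetic translations and finite-volume operators acting
on the whole space. It reads as follows. Suppose that the properties called IAD, SLI, EDI, NE, W and SGEE
there hold on an open interval containing $E$, where W may involve the square of the volume. For a cube
of side $\mathsf L\in6\mathbb N$, consider the norm of the finite-volume resolvent at $E$ between the
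boundary belt and the central cube of side $\mathsf L/3$. Suppose that, along a sequence
$\mathsf L\to\infty$, this norm is at most $\mathsf L^{-7}$ with probability tending to one. Then $H$ is
localized on a neighborhood of $E$.

To the cube of side $\mathsf L$ centered at $x$ we attach the operator $H_{\Lambda_{\mathsf L/2}(x)}$.
Independence at a distance (IAD) is clear. The resolvent and eigenfunction inequalities (SLI and EDI)
follow from the cutoff argument that gave \eqref{SLI}. The eigenvalue count and the Wegner estimate (NE
and W) are contained in Lemma~\ref{wegner.lem}. The generalized eigenfunction expansion (SGEE) holds
because $C_0^\infty$ is a core for $H$ and $\norm{\chi_x(H-i)^{-1}}_2$ is bounded uniformly in $x$ and
$\omega$.

Take $\mathsf L=6L_k$ and $S=\Lambda_{3L_k}(0)$. With probability tending to one, all sites of
$\Lambda_{L_k}(0)$ are $L_k$-good and $\norm{G_S}\le(BL_k)^{30}$. For such a site $x$, and
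$S'=\Lambda_{L_k}(x)$,
\[
G_S\chi_x=G_{S'}\chi_x-G_S(V_S-V_{S'})\Gamma_{x,L_k}G_{S'}\chi_x .
\]
On the boundary belt, this has norm at most $C(BL_k)^{-30}$. Summing over $x$ verifies the criterion at
every interior point of $I$. Compactness finishes the proof.
\end{proof}

\section{The Hall conductivity}\label{hall.sec}

In this section $B$ is large and fixed, and constants may depend on it.

\subsection{Quantization}

Fix $E\in I$, and let $P_S:=\one_{(-\infty,E]}(H_S)$. By \eqref{HS} and the resolvent identity,
$\norm{\chi_xP_S}_2\le C$. We write $\langle r\rangle:=1+|r|$.

\begin{lemma}\label{fermi.lem}
Let each of $S$ and $S'$ be a finite rectangle or $\Z^3$. Then
\[
\bbE\norm{\chi_aP_S\chi_x}\le C\langle a-x\rangle^{-12}.
\]
If $S\cap\Lambda_r(x)=S'\cap\Lambda_r(x)$, then
$\bbE\norm{(P_S-P_{S'})\chi_x}\le C\langle r\rangle^{-12}$.
\end{lemma}

\begin{proof}
Let a superscript $k$ refer to the set $S\cap\Lambda_{L_k}(x)$, and put $\Gamma:=\Gamma_{x,L_k}$. We claim
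that
\begin{equation}\label{tele}
\bbE\norm{\Gamma P^{k}\chi_x}+\bbE\norm{(P^{k+1}-P^{k})\chi_x}\le CL_k^{-18}.
\end{equation}
By \eqref{W}, the spectra of $H^{k}$ and $H^{k+1}$ are at distance at least $L_k^{-30}$ from $E$, outside
an event of probability $CL_k^{-21}$. On the exceptional event we use the trivial bound for projections.
Otherwise, we write the projections as Riesz integrals over the boundary of $[E_-,E]+i[-1,1]$, where
$E_-$ is a sufficiently negative constant. We use the identity
\[
(G^{k+1}-G^{k})\chi_x=-G^{k+1}(V^{k+1}-V^{k})\Gamma G^{k}\chi_x .
\]
Three sides of the contour are at distance at least $1$ from the spectra. By the Combes--Thomas estimate,
they contribute $O(e^{-cL_k})$. At a point $E+i\eta$ of the fourth side, both integrands are
$O(L_k^{-30})$ if $x$ is $L_k$-good. If it is $L_k$-bad, which has probability at most $L_k^{-20}$, they
are bounded by $2\min\{L_k^{30},|\eta|^{-1}\}$. Integration in $\eta$ proves \eqref{tele}.

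Next, $P^{k}\to P_S$ strongly, almost surely. This is trivial for finite $S$. For $S=\Z^3$ it follows
from strong resolvent convergence, because $E$ is almost surely not an eigenvalue of $H$. Indeed, by
\eqref{SA} an eigenfunction at $E$ would be annihilated by every $v_j$, and so would be an eigenfunction
of $H_0$.

Summing \eqref{tele} now gives $\bbE\norm{(P_S-P^{k})\chi_x}\le CL_k^{-18}$. To obtain the two claims,
choose $k$ with $L_k\le r<L_{k+1}$, where $r=|a-x|$ for the first. Then $L_k^{-18}\le r^{-12}$. Values
$r<L_0$ are absorbed in the constant.
\end{proof}

For a projection $P$, put $P_{ab}:=\chi_aP\chi_b$ and
\[
t_{xab}(P):=2\pi i\Tr P_{xa}\big([X_1,P_{ab}][X_2,P_{bx}]-[X_2,P_{ab}][X_1,P_{bx}]\big).
\]
The sum $c_x(P):=\sum_{a,b}t_{xab}(P)$ is the local Chern marker of \cite{BR}. The precise meaning of
\eqref{kubo} is $\sigma_H(E)=\bbE c_0(P_{\Z^3})$.

Let $\rho:=1+\max\{|a-x|,|b-x|\}$. We can estimate any one of the three blocks in operator norm and the
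other two in Hilbert--Schmidt norm. This gives
\[
|t_{xab}(P_S)|\le C\rho^2\min\{\norm{(P_S)_{xa}},\norm{(P_S)_{bx}}\}.
\]
By Lemma~\ref{fermi.lem}, the expectation is $O(\rho^{-10})$. There are $O(\rho^5)$ pairs $(a,b)$ for each
value of $\rho$. Thus $\bbE|c_x(P_S)|\le C$, and the terms with $\rho>r/2$ contribute $O(r^{-4})$. In the
$O(r^6)$ remaining terms, we can replace $P_S$ by $P_{S'}$ one block at a time, using the second bound
of the lemma. We conclude that
\begin{equation}\label{marker.loc}
\bbE|c_x(P_S)-c_x(P_{S'})|\le C\langle r\rangle^{-4}\quad\text{if }S\cap\Lambda_r(x)=S'\cap\Lambda_r(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hall.thm}(1)]
Let $S=\Lambda_L(0)$. We first show that, almost surely,
\begin{equation}\label{sumrule}
\sum_{x\in\Z^3}\big(c_x(P_S)-c_x(P_\emptyset)\big)=0 .
\end{equation}
Almost surely $E\notin\sigma(H_S)$, so $P_S$ and $P_\emptyset$ have exponentially decaying blocks. For
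such a projection, $c_x(P)=2\pi i\Tr\chi_x[PX_1P,PX_2P]\chi_x$.

The difference $P_S-P_\emptyset$ is a contour integral of $R_0(V_S-V_SG_SV_S)R_0$. Let $X$ be the
position operator. The proof of \eqref{HS}, applied in all three directions, shows that
$\langle X\rangle^kR_0\chi_j$ is Hilbert--Schmidt for every $k$. Hence $P_SX_iP_S=A_i+K_i$, where
$A_i=P_\emptyset X_iP_\emptyset$ and $\langle X\rangle^kK_i\langle X\rangle^k$ is trace class for every
$k$. The operators $A_i\langle X\rangle^{-1}$ and $\langle X\rangle^{-1}A_i$ are bounded. By cyclicity,
$[K_1,A_2]+[A_1,K_2]+[K_1,K_2]$ has trace zero, which is \eqref{sumrule}.

Now take expectations in \eqref{sumrule}. Apply \eqref{marker.loc} with $S'=\Z^3$ for $x\in S$ and with
$S'=\emptyset$ for $x\notin S$. The errors decay like the inverse fourth power of the distance from $x$
to the boundary of $S$. So the sum converges absolutely in mean, and
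\[
0=(2L+1)^3\big(\sigma_H(E)-c_0(P_\emptyset)\big)+O(L^2).
\]
Therefore $\sigma_H(E)=c_0(P_\emptyset)$. Finally, $P_\emptyset=\Pi\otimes\one_{(-\infty,E]}(h_0)$ and
$[\Pi X_1\Pi,\Pi X_2\Pi]=-iB^{-1}\Pi$. Thus
$c_0(P_\emptyset)=\frac{2\pi}B\Tr\chi_0P_\emptyset\chi_0=\nu(E)$.
\end{proof}

\subsection{Delocalization between plateaus}

In two dimensions, localized states carry no Hall current \cite{BES,EGS,GKS}. We adapt the argument of
\cite{EGS,GKS}. It needs the following consequence of spectral averaging; compare \cite{CH94}.

\begin{lemma}\label{mult.lem}
Almost surely, every eigenvalue of $H$ has finite multiplicity.
\end{lemma}

\begin{proof}
Fix all couplings except $\omega_0$, and let $H':=H-\omega_0u$. Since $v_0(H'-i)^{-1}$ is
Hilbert--Schmidt, the compact operators $v_0(H'-\lambda-i\eta)^{-1}v_0$ have a norm limit $K(\lambda)$ as
$\eta\downarrow0$, for almost every $\lambda$ \cite[\S6.1]{Ya}. Let $Z$ be a null Borel set containing the
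exceptional $\lambda$ and the eigenvalues of $H'$. By \eqref{SA}, $v_0\one_Z(H)=0$ for almost every
$\omega_0$.

By unique continuation, the map $\psi\mapsto v_0\psi$ is injective on each eigenspace of $H$. So no
eigenvalue of $H$ lies in $Z$. If $H\psi=\lambda\psi$, then $(H'-\lambda)\psi=-\omega_0u\psi$. Applying
$v_0(H'-\lambda-i\eta)^{-1}$ and letting $\eta\downarrow0$ gives $v_0\psi=-\omega_0K(\lambda)v_0\psi$. This
equation has a finite-dimensional space of solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hall.thm}(2)]
Suppose that \eqref{DL} holds on $[E_1,E_2]$. By the RAGE theorem, the spectrum there is pure point. Write
$Q^\Delta:=\one_\Delta(H)$ and
\[
F(a,b):=\sup_{|f|\le1}\norm{\chi_af(H)Q^{[E_1,E_2]}\chi_b}_2 .
\]
For any family of disjoint Borel sets $\Delta\subset[E_1,E_2]$, averaging over the signs in
$f=\sum\pm\one_\Delta$ gives $\sum_\Delta\norm{Q^\Delta_{ab}}_2^2\le F(a,b)^2$. Hence
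\begin{equation}\label{dom}
\sum_\Delta|t_{0ab}(Q^\Delta)|\le C\rho^2F(0,a)F(b,0).
\end{equation}
By \eqref{DL}, the expectation of the right side is summable in $(a,b)$.

The functional $\Theta(P):=\bbE c_0(P)$ is additive on the spectral projections considered here. Indeed,
let $\mathcal T$ be the trace per unit volume. By Lemma~\ref{fermi.lem} and \eqref{DL}, the commutators
of these projections with $X_i$ belong to $L^2(\mathcal T)$. If $PQ=0$ and $A_i:=P[X_i,Q]$, then cyclicity
of $\mathcal T$ gives
\[
\Theta(P+Q)-\Theta(P)-\Theta(Q)=2\pi i\,\mathcal T\big([A_1,A_2^*]-[A_2,A_1^*]\big)=0 .
\]
So $\sigma_H(E_2)-\sigma_H(E_1)=\sum_\Delta\Theta(Q^\Delta)$ for each dyadic partition of $(E_1,E_2]$.

Let $Q^\lambda$ denote the eigenprojections for $\lambda\in(E_1,E_2]$. Their blocks are absolutely
summable in trace norm, since $\sum_\lambda\norm{\chi_aQ^\lambda}_2\norm{Q^\lambda\chi_b}_2\le C$. Thus
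$\sum_\Delta t_{0ab}(Q^\Delta)$ is an absolutely convergent sum over triples of eigenvalues lying in a
common $\Delta$. As the partition is refined, it tends to $\sum_\lambda t_{0ab}(Q^\lambda)$. By \eqref{dom}
and dominated convergence,
\[
\sigma_H(E_2)-\sigma_H(E_1)=\bbE\sum_\lambda c_0(Q^\lambda),\qquad
\bbE\sum_\lambda|c_0(Q^\lambda)|<\infty .
\]

By Lemma~\ref{mult.lem}, each $Q^\lambda$ has finite rank. Its range is spanned by finitely many vectors
$Q^\lambda\chi_x\varphi$, and these decay faster than any power by \eqref{DL}. Therefore
\[
\sum_xc_x(Q^\lambda)=2\pi i\Tr[Q^\lambda X_1Q^\lambda,Q^\lambda X_2Q^\lambda]=0 .
\]
Set $p_\lambda(x):=\Tr(\chi_xQ^\lambda)/\Tr Q^\lambda$, so that $\sum_xp_\lambda(x)=1$. Translation
invariance and Fubini's theorem give
\[
\bbE\sum_\lambda c_0(Q^\lambda)=\sum_x\bbE\sum_\lambda c_0(Q^\lambda)p_\lambda(x)
=\bbE\sum_\lambda p_\lambda(0)\sum_xc_{-x}(Q^\lambda)=0 .
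\]
Hence $\sigma_H(E_1)=\sigma_H(E_2)$. This contradicts part (1), because $\nu(E_1)<\nu(E_2)$.
\end{proof}

\section{Potentials without corridors}\label{cover.sec}

We now turn to the model of Theorem~\ref{cover.thm}, so $\chi_j$ refers to the rotated cubes. The proof
uses a Lifshitz-type estimate along each field line. Localization requires only a window that shrinks
like $(\log\log B)^{-2}$, and this window still contains $B^{1-o(1)}$ states per unit volume.

\begin{proof}[Proof of Theorem~\ref{cover.thm}]
The cubes tile $\R^3$, so adding a constant to all couplings just shifts $H$. We may therefore assume
that $E_*=-1$, and we take $I=[-2,-\frac12]$. The bounds \eqref{HS} and \eqref{W}, Lemma~\ref{msa.lem}, and
the final step in the proof of Theorem~\ref{loc.thm} use neither \eqref{corridor} nor the orientation of
the lattice. Set
\[
L_0:=\lceil(\log B)^2\rceil,\qquad n:=\lceil60\log\log B\rceil,\qquad E_B:=-1+\frac1{4n^2}.
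\]
To prove localization, it suffices to verify $\mathcal P(L_0,E)$ for $E\in[-1,E_B]$.

Let $S\subset\Lambda_{L_0}(0)$ and $U:=V_S+1\ge0$. Call a cube \emph{low} if $U<t_0$ on it, where
$t_0\in(0,1)$ is a small constant. Cubes are low independently, with probability at most
$\norm g_\infty t_0$, and only cubes of $S$ can be low.

Suppose that low cubes cover a length greater than $n-1$ of some line segment of length $n$. Then this
segment meets at least $n/2$ low cubes. All of them lie within distance $2$ of a segment of length at most
$n+2$ joining two sites of $\Lambda_{2L_0}(0)$. There are $O(L_0^6)$ such segments, and each has at most
$C_1n$ cubes within distance $2$. The probability of this event is therefore at most
\[
CL_0^6\,2^{C_1n}(\norm g_\infty t_0)^{n/2}\le CL_0^6e^{-n}\le L_0^{-20},
\]
provided $t_0$ is small enough.

Outside this event, every segment of length $n$ contains a set of measure at least $1$ on which
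$U\ge t_0$. For a function $f$ on such a segment,
\[
\sup|f|^2\le\frac2{t_0}\int U|f|^2+2n\int|f'|^2 .
\]
For $n\ge1/t_0$, this gives $\int|f|^2\le2n^2\int(|f'|^2+U|f|^2)$. Cut each field line into such segments,
integrate in $y$, and use $H_\perp\ge0$. The result is $H_S\ge-1+1/(2n^2)$.

Let $\phi$ be a bounded Lipschitz function with $|\nabla\phi|\le1/(3n)$. For $E\le E_B$, the real part of
$e^\phi(H_S-E)e^{-\phi}$ is $H_S-E-|\nabla\phi|^2\ge1/(8n^2)$. Hence
\[
\norm{\Gamma_{0,L_0}G_S\chi_0}\le8n^2e^{-(L_0-1)/3n}\le(BL_0)^{-60}
\]
for large $B$. This proves localization on $[-1,E_B]$.

For the density of states we use Dirichlet bracketing \cite{HLMW}: $N(E)$ is at least the expected
number of Dirichlet eigenvalues up to $E$ in a lattice cube, divided by the volume of the cube. Choose a
cube of side $Cn$ containing the cylinder $\{|y|<1,\ 0<z<20n\}$. With probability at least
$(16n^2)^{-C\alpha n}$, the potential is at most $-1+1/(16n^2)$ on this cylinder.

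Let $\phi_m$ be the normalization of $(y_1+iy_2)^me^{-B|y|^2/4}$. Let $\theta$ be a radial cutoff,
supported in the unit disc and equal to $1$ for $|y|\le\frac12$. For $0\le m\le B/32$, the mass of
$\phi_m$ outside $|y|\le\frac12$ is $O(e^{-cB})$. So
$\langle\theta\phi_m,H_\perp\theta\phi_m\rangle=\norm{\phi_m\nabla\theta}^2=O(e^{-cB})$. By rotational
symmetry, the functions
\[
\theta(y)\phi_m(y)\sin(\pi z/20n)
\]
on the cylinder are orthogonal, both in $L^2$ and for the quadratic form of $H_0$. On their span, the
Rayleigh quotient of $H$ is at most
\[
-1+\frac1{16n^2}+\frac{\pi^2}{400n^2}+O(e^{-cB})<E_B .
\]
Thus $N(E_B)\ge cBn^{-3}e^{-Cn\log n}$, which is the claimed bound.
\end{proof}

\begin{remark}\label{linear.rem}
Return to the setting of Theorem~\ref{loc.thm}. Suppose that $\bbP(\omega_0\le-t)>0$ for some $t>0$, and
that $u\ge c$ on the cylinder $D\times Z$. The periodic ground state of $h_0$ is positive, so
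$h_0-ct\sum_k\one_Z(\cdot-k)$ has spectrum below $\inf\Sigma_0$. It therefore has a compactly supported
trial function $f$ with energy below $\inf\Sigma_0$. With a probability independent of $B$, all couplings
of the central column along $\supp f$ are at most $-t$. Use $f$ in place of the sine above, and the disc
$D$ in place of the unit disc. This gives $N(E)\ge c'B$ for a fixed $E<\inf\Sigma_0$. By
Theorem~\ref{loc.thm}, all of these states are localized.
\end{remark}

\end{document}
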